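\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DM}{\mathcal{DM}^\infty}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\into}{\int_\Omega}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp conditions for a doubly singular 1-Laplacian problem]{Sharp conditions for finite energy solutions of a doubly singular 1-Laplacian problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study for which nonlinearities $g$ and $h$ the problem
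\[
\begin{cases}
-\Delta_1 u+g(u)|Du|=h(u)f & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,
\end{cases}
\]
has a solution in $BV(\Omega)$ for every positive $f\in L^m(\Omega)$. The functions $g,h$ are positive and may blow up at the origin, $g$ is integrable near zero and $h$ is bounded at infinity. For $1\le m<N$ we give one explicit sufficient condition, which contains the known ones, and we prove that it is necessary whenever $h$ is nonincreasing. For $m=1$ and arbitrary $h$, the same condition holds if and only if all weak solutions have finite energy. For $m\ge N$ we characterize solvability without any monotonicity. The counterexamples are built from solutions whose superlevel sets gain perimeter as they shrink.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the solvability in $BV(\Omega)$ of
\begin{equation}\label{eq:P}
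\begin{cases}
-\Delta_1 u+g(u)|Du|=h(u)f & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Delta_1u=\diver(Du/|Du|)$, $\Omega\subset\R^N$ ($N\ge2$) is a bounded Lipschitz domain and $0<f\in L^m(\Omega)$. As is customary since \cite{ABCM}, the quotient $Du/|Du|$ is represented by a bounded vector field. We assume throughout that:
\begin{enumerate}[i)]
\item $g,h\colon[0,\infty)\to(0,\infty]$ are continuous, and finite on $(0,\infty)$;
\item $g$ is integrable near zero and $\limsup_{s\to\infty}h(s)<\infty$.
\end{enumerate}

For $g\equiv h\equiv1$, problem \eqref{eq:P} is an inhomogeneous version of the level set equation of the inverse mean curvature flow \cite{HI}. Existence and uniqueness were proved by Maz\'on and Segura de Le\'on \cite{MS} for $m>N$, and by Latorre and Segura de Le\'on for data in $L^{N,\infty}(\Omega)$ \cite{LS1} and in $L^1(\Omega)$ \cite{LS2}. The paper \cite{LS1} also shows that, if $g$ tends to zero at infinity, solutions may leave $BV(\Omega)$ or fail to exist. Singular nonlinearities were treated in \cite{Bal,BOP}, and the case $g\equiv0$ in \cite{MOP1}. A gradient term of the opposite sign is studied in the recent paper \cite{MOP2}.

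The most general existence results for \eqref{eq:P} that we know of are due to Mart\'inez Aparicio \cite[Theorems 3.4 and 3.5]{MA}. He obtains a $BV$ solution in each of the following situations:
\begin{enumerate}[(a)]
\item $m=1$ and $\liminf_{s\to\infty}g(s)>0$;
\item $h(s)=O(s^{-\gamma})$ at infinity for some $\gamma\in(0,1]$, and $m=\frac{N}{(N-1)\gamma+1}$;
\item $m=N$ and $\|f\|_{L^N(\Omega)}\limsup_{s\to\infty}h(s)$ is small.
\end{enumerate}
He also proves uniqueness when $h$ is nonincreasing. Each of these conditions exploits only one of the two nonlinearities.

We determine how $g$ and $h$ act together. Set
\[
\Gamma(s)=\int_0^sg(r)\dd r,\qquad K(s)=h(s)\int_0^se^{\Gamma(r)-\Gamma(s)}\dd r .
\]
For nonincreasing $h$ and $1\le m<N$, we prove that \eqref{eq:P} has a solution for every $0<f\in L^m(\Omega)$ \emph{if and only if}
\[
K(s)=O\left(\Big(\frac1{h(s)}+\int_1^s\frac{g(r)}{h(r)}\dd r\Big)^{\frac{N(m-1)}{N-m}}\right)\quad\text{as }s\to\infty .
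\]
For $m=1$ this says that $K$ is bounded at infinity. The existence part, suitably stated, needs no monotonicity, and it contains (a) and (b). Two further equivalences hold for arbitrary $h$. First, all weak solutions with $L^1$ data belong to $BV(\Omega)$ exactly when $K$ is bounded at infinity. Second, for $m\ge N$ the problem is solvable for all data exactly when $g\notin L^1(0,\infty)$ or $\inf h=0$. What we leave open is a criterion for the existence of at least one solution when $m<N$ and $h$ is not monotone.

Existence follows from the theory of \cite{MA} for $g\equiv1$ and from the identity $\into|Du|=\into K(u)f$. Most of the work goes into necessity. For this we need solutions for which a fixed fraction of the mass of $f$ sits on a prescribed level set $\{u=s\}$. This forces the perimeter of the superlevel sets to increase with the level, which cannot happen for radially decreasing functions. We give two constructions. One splits a cube along thinner and thinner cracks, and keeps all $L^m$ norms under control. The other uses corrugations in the spirit of Nash and Kuiper \cite{Nash,Kui}, and nearly attains the largest possible growth of the perimeter.

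Section~\ref{sec:prel} collects the tools we use, and Section~\ref{sec:main} contains the statements. Existence is proved in Section~\ref{sec:exist}. The two constructions occupy Section~\ref{sec:caps}, and Section~\ref{sec:nonexist} derives the optimality results from them. Section~\ref{sec:comments} contains some final comments.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We write $1^*=\frac N{N-1}$, $s^+=\max\{s,0\}$, $T_k(s)=\min\{s,k\}$ and $B_r=B_r(0)$. The perimeter of $E$ in $\R^N$ is $P(E)$, and $\mathcal S_1$ is the best constant in the isoperimetric inequality $|E|^{1/1^*}\le\mathcal S_1P(E)$. For $BV$ functions we follow \cite{AFP}; in particular, $D^jv$ is the jump part of $Dv$ and $v^*$ is the precise representative. We put
\[
L=\int_0^\infty g(r)\dd r\in(0,\infty],
\]
so that $\Gamma$ is a homeomorphism from $[0,\infty)$ onto $[0,L)$. We agree that $K(0)=0$.

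\subsection{$L^\infty$-divergence-measure vector fields}
The space $\DM(\Omega)$ consists of the bounded vector fields whose divergence is a finite measure. For $z\in\DM(\Omega)$ and $w\in BV(\Omega)\cap L^\infty(\Omega)$, Anzellotti's pairing \cite{Anz} is the measure
\[
(z,Dw)=\diver(wz)-w^*\diver z .
\]
It equals $z\cdot\nabla w$ on open sets where $w\in W^{1,1}$. Green's formula reads $\into\diver(wz)=\int_{\partial\Omega}w\,[z,\nu]\dd\mathcal H^{N-1}$, where the normal trace satisfies $|[z,\nu]|\le\|z\|_\infty$. We need two more facts (see \cite[Section 2 and Proposition 3.3]{LS2} and \cite[Lemma 2.7]{MA}).
\begin{itemize}
\item If $v,w\in BV(\Omega)\cap L^\infty(\Omega)$ have no jump part, then $(wz,Dv)=w^*(z,Dv)$.
\item If $0\le v\in BV(\Omega)$, $D^jv=0$ and $(z,DT_k(v))=|DT_k(v)|$ for all $k>0$, then
\begin{equation}\label{eq:chain}
(z,D\phi(v))=\phi'(v)|Dv|
\end{equation}
for every bounded nondecreasing Lipschitz function $\phi$. By linearity, \eqref{eq:chain} holds whenever $\phi'\in L^1(0,\infty)\cap L^\infty(0,\infty)$.
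\end{itemize}

\subsection{The normalized problem}

\begin{defin}
A triple $(v,z,F)$ is \emph{admissible} if $0\le v\in BV(\Omega)$ has no jump part and zero trace, $z\in\DM(\Omega)$, $\|z\|_\infty\le1$, $0\le F\in L^1(\Omega)$, and
\[
-\diver z+|Dv|=F,\qquad (z,DT_k(v))=|DT_k(v)|\quad\text{for all }k>0,
\]
as measures in $\Omega$.
\end{defin}

The next result is the case $g\equiv1$ of \cite[Theorems 3.4 and 3.6]{MA}. For $\kappa\equiv1$ it is due to \cite{LS2}.

\begin{theorem}\label{th:known}
Let $\kappa\colon[0,\infty)\to[0,\infty]$ be continuous, finite on $(0,\infty)$ and bounded at infinity.
\begin{enumerate}[(i)]
\item For every $0<f\in L^1(\Omega)$ there is an admissible triple of the form $(v,z,\kappa(v)f)$.
\item If $\kappa$ is nonincreasing, $0<f_1\le f_2\in L^1(\Omega)$, and $(v_i,z_i,\kappa(v_i)f_i)$ is admissible for $i=1,2$, then $v_1\le v_2$.
\end{enumerate}
\end{theorem}

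Part (i) of the following lemma is an inhomogeneous form of the exponential growth of area along the inverse mean curvature flow \cite{HI}. Part (ii) comes from the identity $-\diver(e^{-v}z)=e^{-v}F$, which is used in \cite{LS2,MA}.

\begin{lemma}\label{lem:id}
Let $(v,z,F)$ be admissible.
\begin{enumerate}[(i)]
\item For almost every $t>0$, $P(\{v>t\})=\int_{\{v>t\}}e^{t-v}F$. Consequently,
\begin{equation}\label{eq:iso}
|\{v>t\}|^{1/1^*}\le\mathcal S_1\int_{\{v>t\}}e^{t-v}F\quad\text{for every }t>0 .
\end{equation}
\item $\into e^{-v}F\le P(\Omega)$.
\item For every $t>0$, the triple $\big(T_t(v),e^{-(v-t)^+}z,e^{-(v-t)^+}F\big)$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\phi'\in L^1\cap L^\infty$, then \eqref{eq:chain} gives
\begin{equation}\label{eq:phi}
-\diver(\phi(v)z)+(\phi+\phi')(v)|Dv|=\phi(v)F .
\end{equation}
Given $\theta\in C_c(0,\infty)$, take $\phi(s)=\int_0^se^{t-s}\theta(t)\dd t$, so that $\phi+\phi'=\theta$ and $\phi(0)=0$. Since $v$ has zero trace, the formulas of Green and coarea yield
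\[
\int_0^\infty\theta(t)P(\{v>t\})\dd t=\into\phi(v)F=\int_0^\infty\theta(t)\int_{\{v>t\}}e^{t-v}F\dd x\dd t .
\]
This proves the identity in (i). Inequality \eqref{eq:iso} then holds for almost every $t$, and both of its sides are right continuous.

For (ii), take $\phi(s)=e^{-s}$ in \eqref{eq:phi} and use Green's formula. For (iii), take $\phi(s)=e^{-(s-t)^+}$. Then $(\phi+\phi')(v)|Dv|=|DT_t(v)|$, and the pairing condition is preserved because $\phi(v)=1$ almost everywhere with respect to $|DT_t(v)|$.
\end{proof}

\section{Main results}\label{sec:main}

We use the two notions of solution of \cite{MA}.

\begin{defin}\label{def:sol}
Let $0<f\in L^1(\Omega)$. A \emph{solution} of \eqref{eq:P} is a function $0\le u\in BV(\Omega)$ with no jump part and zero trace, such that $\Gamma(u)\in BV(\Omega)$, $h(u)f\in L^1(\Omega)$ and, for some $z\in\DM(\Omega)$ with $\|z\|_\infty\le1$,
\[
-\diver z+g(u)|Du|=h(u)f,\qquad (z,DT_k(u))=|DT_k(u)|\quad\text{for all }k>0 .
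\]
A \emph{weak solution} is an almost everywhere finite function $u\ge0$ such that $(\Gamma(u),z,h(u)f)$ is admissible for some $z$.
\end{defin}

By \cite[Propositions 7.1 and 7.3]{MA}, the solutions are exactly the weak solutions that belong to $BV(\Omega)$. Assuming $h>0$ costs nothing as far as existence is concerned. Indeed, if $h(s_0)=0$, every datum has a solution bounded by $s_0$; this is trivial for $s_0=0$ and is \cite[Theorem 6.2]{MA} otherwise.

\subsection{Existence of finite energy solutions}
For $s\ge1$ we define
\[
\bar h(s)=\sup_{r\ge s}h(r),\qquad \Psi(s)=\frac1{\bar h(s)}+\int_1^s\frac{g(r)}{\bar h(r)}\dd r .
\]
The function $\Psi$ is positive, continuous and increasing, and $\bar h=h$ if $h$ is nonincreasing. For $1\le m<N$, our condition is
\begin{equation}\label{eq:C}
\limsup_{s\to\infty}\frac{K(s)}{\Psi(s)^{\alpha}}<\infty,\qquad\text{where }\alpha=\frac{N(m-1)}{N-m}.\tag{$C_m$}
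\end{equation}

\begin{theorem}\label{th:exist}
Let $1\le m<N$ and assume \eqref{eq:C}. Then, for every $0<f\in L^m(\Omega)$, problem \eqref{eq:P} has a solution, and every weak solution is a solution.
\end{theorem}

This includes cases (a) and (b) of the Introduction. In case (a), $g\ge c>0$ on $[1,\infty)$, so that $K\le(1+1/c)h$. In case (b), $K(s)\le sh(s)=O(s^{1-\gamma})$, $\Psi(s)\ge cs^\gamma$ and $\alpha=(1-\gamma)/\gamma$.

For more summable data the picture is simpler.

\begin{theorem}\label{th:N}
Let $0<f\in L^N(\Omega)$. Problem \eqref{eq:P} has a bounded solution if $L=\infty$ or if $\mathcal S_1\|f\|_{L^N(\Omega)}\inf h<1$. It has no weak solution if $L<\infty$ and $\|f\|_{L^1(\Omega)}\inf h>e^LP(\Omega)$.
\end{theorem}

This extends case (c), where $\limsup h$ appears in place of $\inf h$. For $h\equiv1$, the role of the integrability of $g$ was discovered in \cite{LS1}.

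\subsection{Optimality}

\begin{theorem}\label{th:non}
Let $1\le m<N$ and let $h$ be nonincreasing. If \eqref{eq:C} fails, then there is $0<f\in L^m(\Omega)$ for which \eqref{eq:P} has no solution.
\end{theorem}

For $L^1$ data, the condition is optimal for every $h$ in the following sense.

\begin{theorem}\label{th:weak}
If $\limsup_{s\to\infty}K(s)=\infty$, then there is $0<f\in L^1(\Omega)$ for which \eqref{eq:P} has a weak solution $u\notin BV(\Omega)$.
\end{theorem}

Together, the four theorems give the announced equivalences in every bounded Lipschitz domain.

\begin{corollary}\label{cor:iff}
\begin{enumerate}[(i)]
\item Let $1\le m<N$ and let $h$ be nonincreasing. Problem \eqref{eq:P} has a solution for every $0<f\in L^m(\Omega)$ if and only if \eqref{eq:C} holds.
\item Let $N\le m\le\infty$. Problem \eqref{eq:P} has a solution for every $0<f\in L^m(\Omega)$ if and only if $L=\infty$ or $\inf h=0$.
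\item All weak solutions with data $0<f\in L^1(\Omega)$ belong to $BV(\Omega)$ if and only if $K$ is bounded at infinity.
\end{enumerate}
\end{corollary}

In two model cases the condition can be written out. The symbol $\asymp$ means that the ratio stays between two positive constants for large $s$.

\begin{corollary}
\begin{enumerate}[(i)]
\item Let $h\equiv1$. Problem \eqref{eq:P} has a solution for every $0<f\in L^1(\Omega)$ if and only if $\inf_{s\ge0}\int_s^{s+\ell}g>0$ for some $\ell>0$.
\item Let $g(s)\asymp s^{-\beta}$ with $\beta\in\R$, let $h(s)=s^{-\gamma}$ with $\gamma\ge0$, and let $1\le m<N$. Problem \eqref{eq:P} has a solution for every $0<f\in L^m(\Omega)$ if and only if
\[
\min\{\beta,1\}-\gamma\le\frac{N(m-1)}{m(N-1)} .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(i) If the infimum is $c>0$, then $K\le\ell/(1-e^{-c})$. Conversely, $K(s+\ell)\ge\ell e^{\Gamma(s)-\Gamma(s+\ell)}$, so it suffices to take $\ell=e\sup K$.

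(ii) Put $b=\min\{\beta,1\}-\gamma$. Then $K(s)\asymp s^b$. If $b<1$, then $\Psi(s)\asymp s^{1-b}$, and \eqref{eq:C} reads $b\le\alpha/(1+\alpha)$, which is the stated inequality. If $b=1$, then $\Psi(s)=O(\log s)$, and both conditions fail.
\end{proof}

\section{Proof of the existence theorems}\label{sec:exist}

\subsection{The energy identity and an a priori estimate}

\begin{lemma}\label{lem:energy}
A weak solution $u$ is a solution if and only if $\int_{\{u>1\}}K(u)f<\infty$. In that case
\begin{equation}\label{eq:energy}
\into|Du|=\into K(u)f .
\end{equation}
In particular, bounded weak solutions are solutions.
\end{lemma}

\begin{proof}
Since $\Gamma$ is a $C^1$ diffeomorphism on $(0,\infty)$, Lemma~\ref{lem:id}(i) and Fubini's theorem give
\[
\int_0^\infty P(\{u>s\})\dd s=\int_0^\infty\int_{\{u>s\}}e^{\Gamma(s)-\Gamma(u)}h(u)f\dd x\dd s=\into K(u)f .
\]
By the coarea formula and the Sobolev inequality, the left-hand side is finite exactly when $u\in BV(\Omega)$, and then it equals $\into|Du|$. Finally, $K(s)\le sh(s)$ and $h(u)f\in L^1(\Omega)$, so $K(u)f$ is integrable on every set $\{u\le k\}$.
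\end{proof}

For $g\equiv h\equiv1$, the next estimate was proved in \cite[Section 4]{LS2}.

\begin{lemma}\label{lem:sum}
Let $1<m<N$ and $m^*=\frac{Nm}{N-m}$. If $u$ is a weak solution with $0<f\in L^m(\Omega)$, then $\Psi(\max\{u,1\})\in L^{m^*}(\Omega)$.
\end{lemma}

\begin{proof}
Put $q=\alpha+1$ and note that $q1^*=\alpha m'=m^*$. Since $1/\bar h$ is nondecreasing, for $\sigma\ge1$ we have
\begin{equation}\label{eq:Psi}
\int_1^\sigma e^{\Gamma(s)-\Gamma(\sigma)}\dd\Psi(s)\le\int_1^\sigma\dd\Big(\frac1{\bar h}\Big)+\frac1{\bar h(\sigma)}\int_1^\sigma e^{\Gamma(s)-\Gamma(\sigma)}g(s)\dd s\le\frac2{h(\sigma)} .
\end{equation}
Let $u_j=T_j(\max\{u,1\})$. By Minkowski's inequality, \eqref{eq:iso} and \eqref{eq:Psi},
\begin{align*}
\|\Psi(u_j)^q-\Psi(1)^q\|_{L^{1^*}(\Omega)}&\le\int_1^j|\{u>s\}|^{1/1^*}\dd\Psi^q(s)\\
&\le\mathcal S_1\int_{\{u>1\}}h(u)f\int_1^{u_j}e^{\Gamma(s)-\Gamma(u)}\dd\Psi^q(s)\dd x\le2q\mathcal S_1\into f\,\Psi(u_j)^\alpha .
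\end{align*}
Hence $X_j=\|\Psi(u_j)\|_{L^{m^*}(\Omega)}$ satisfies $X_j^q\le C+2q\mathcal S_1\|f\|_{L^m(\Omega)}X_j^{q-1}$, with $C$ independent of $j$. Thus $X_j$ is bounded, and we let $j\to\infty$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
If $L<\infty$, then $h(s)\to0$ as $s\to\infty$. Otherwise $\Psi$ would be bounded while $K(s)\ge e^{-L}sh(s)$ would not, against \eqref{eq:C}. Therefore the function $\kappa=h\circ\Gamma^{-1}$, extended by zero to $[L,\infty)$ if $L<\infty$, is continuous. Theorem~\ref{th:known}(i) provides an admissible triple $(v,z,\kappa(v)f)$. If $L<\infty$, then \eqref{eq:iso} gives
\[
|\{v\ge L\}|^{1/1^*}\le\mathcal S_1\|f\|_{L^1(\Omega)}\sup_{[t,\infty)}\kappa\longrightarrow0\quad\text{as }t\uparrow L .
\]
So $v<L$ almost everywhere in either case, and $\Gamma^{-1}(v)$ is a weak solution.

Now let $u$ be any weak solution. By \eqref{eq:C}, $K\le C\Psi^\alpha$ on $[1,\infty)$. Hence $\int_{\{u>1\}}K(u)f<\infty$: this is immediate if $m=1$, and follows from H\"older's inequality and Lemma~\ref{lem:sum} if $m>1$. By Lemma~\ref{lem:energy}, $u$ is a solution.
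\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:N}]
If $L=\infty$, Theorem~\ref{th:known}(i) with $\kappa=h\circ\Gamma^{-1}$ gives a weak solution $u$. For $s\ge1$ and $E=\{u>s\}$, \eqref{eq:iso} yields
\[
|E|^{1/1^*}\le\mathcal S_1\bar h(1)\|f\|_{L^N(E)}|E|^{1/1^*}.
\]
Thus $|E|=0$ for large $s$, and $u$ is a bounded solution.

Suppose next that $\mathcal S_1\|f\|_{L^N(\Omega)}h(s_0)<1$ for some $s_0>0$. Apply Theorem~\ref{th:known}(i) with $\kappa=h\circ\Gamma^{-1}\circ T_{\Gamma(s_0)}$. The same inequality, with $E=\{v>\Gamma(s_0)\}$ and $h(s_0)$ in place of $\bar h(1)$, shows that $v\le\Gamma(s_0)$. So $\Gamma^{-1}(v)$ is a bounded solution.

Finally, if $L<\infty$ and a weak solution exists, Lemma~\ref{lem:id}(ii) gives $e^{-L}\|f\|_{L^1(\Omega)}\inf h\le P(\Omega)$.
\end{proof}

\section{Solutions concentrated on their top level}\label{sec:caps}

In this section and the next, $C$ denotes positive constants depending only on $N$. We construct the solution first and then read off the datum from the equation.

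\subsection{Layers and caps}

\begin{defin}
Let $A'\subset A$ be bounded open sets of class $C^1$, with inner unit normals $\nu_{A'}$ and $\nu_A$. A \emph{layer of height $\tau\ge0$ from $A$ to $A'$} is a pair $(w,z)$ such that:
\begin{itemize}
\item $w\colon\R^N\to[0,\tau]$ is Lipschitz, $w=0$ outside $A$ and $w=\tau$ on $A'$;
\item $z$ is continuous on $\overline A\setminus A'$, $|z|\le1$, $z=\nu_A$ on $\partial A$ and $z=\nu_{A'}$ on $\partial A'$;
\item in $A\setminus\overline{A'}$, $\diver z$ is bounded, $z\cdot\nabla w=|\nabla w|$, and the \emph{source} $F=|\nabla w|-\diver z$ is positive almost everywhere.
\end{itemize}
A \emph{cap} on $A$ is a layer with $A'=\emptyset$. Its height is $\max w$.
\end{defin}

Layers from $A$ to $A'$ and from $A'$ to $A''$ can be stacked into a layer from $A$ to $A''$, by adding the functions and pasting the fields. Indeed, the fields agree on the $C^1$ hypersurface $\partial A'$, so no divergence is created there. Heights add up. A dilation by a factor $r$ preserves the height and turns the source into $r^{-1}F(x/r)$. For a cap, $-\diver(e^{-w}z)=e^{-w}F$, and the divergence theorem gives
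\begin{equation}\label{eq:flux}
\int_AF=P(A)+\int_A|\nabla w|,\qquad\int_Ae^{-w}F=P(A).
\end{equation}

A \emph{box} is a product $Q=I_1\times\dots\times I_N$ of compact intervals, and $Q^\rho=\{x:\dist(x,Q)<\rho\}$.

\begin{lemma}\label{lem:flat}
Every smooth open set $A\subset B_1$ carries a cap of height zero. So does $A=Q^\rho\subset B_1$, with source at most $C/\rho$.
\end{lemma}

\begin{proof}
Let $d=\dist(\cdot,\partial A)$, $\xi=\min\{d/\rho,1\}$ and $z=(1-\xi)\nabla d-\xi x/2$. Then $|z|\le1$, and $-\diver z=N/2$ in $\{d>\rho\}$. In $\{d<\rho\}$,
\[
-\diver z=\frac1\rho\Big(1+\frac{x\cdot\nabla d}2\Big)-(1-\xi)\Delta d+\frac{N\xi}2 .
\]
If $A$ is smooth, this is positive for small $\rho$. If $A=Q^\rho$, then $d=\rho-\dist(\cdot,Q)$ in $\{d<\rho\}$, so that $0\le-(1-\xi)\Delta d\le(N-1)/\rho$ there.
\end{proof}

\begin{lemma}\label{lem:move}
Let $G\colon\R^N\times[0,1]\to\R$ be continuous and nondecreasing in $t$, with $A_t=\{G(\cdot,t)<0\}$ bounded, and let $M\ge1$. Suppose that, near $\{G=0\}$, the function $G$ is $C^1$, both $|\nabla_xG|$ and $\partial_tG$ lie in $[M^{-1},M]$, and $\nabla_xG$ is locally $M^2$-Lipschitz in $(x,t)$. Then there is a layer from $A_0$ to $A_1$ with height at most $CM^7$ and source at most $CM^9$.
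\end{lemma}

\begin{proof}
On $\overline{A_0}\setminus A_1$, the equation $G(x,\phi(x))=0$ defines a unique $\phi(x)\in[0,1]$. We have $\nabla\phi=-\nabla_xG/\partial_tG$, and so $M^{-2}\le|\nabla\phi|\le M^2$. The field $z=-(\nabla_xG/|\nabla_xG|)(x,\phi(x))$ equals $\nabla\phi/|\nabla\phi|$ and satisfies $|\diver z|\le C_1M^5$, with $C_1=C_1(N)$. Take $w=2C_1M^7\phi$.
\end{proof}

\subsection{Splitting a cube}

From now on $\lambda=2^{-9/20}$.

\begin{lemma}\label{lem:cut}
Let $Q$ be a box with $|I_1|>12\rho$ and $|I_2|\le\ell$, where $\ell\ge\rho$. Let $Q_\pm$ be the two boxes that remain after removing the central open interval of length $12\rho$ from $I_1$. Then there is a layer from $Q^\rho$ to $Q_-^{\lambda\rho}\cup Q_+^{\lambda\rho}$ with height at most $C(\ell/\rho)^7$ and source at most $C(\ell/\rho)^9/\rho$.
\end{lemma}

\begin{proof}
We may assume that $\rho=1$, $I_1=[-a,a]$ with $a>6$, and $I_2=[0,b]$. Fix a smooth even function $\chi$, nonincreasing on $[0,\infty)$, with $\chi=1$ on $[-4,4]$ and $\chi=0$ outside $(-5,5)$. For $t\in[0,1]$ and $c\in\{0\}\cup[4,6]$, set
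\[
\Phi_{t,c}(x)=\sum_{i\ne2}\dist(x_i,I_i)^2+\dist\big(x_2,[0,b-tb\chi(x_1)]\big)^2+\big((c-|x_1|)^+\big)^2 .
\]
This function is nondecreasing in $t$ and $c$. If $c\ge4$, then $|x_1|\ge3$ on $\{\Phi_{t,c}\le1\}$. So, on $\{\Phi_{t,c}\le1\}$, the function is $C^{1,1}$, and its first and second derivatives in $x$, $t$ and $c\in[4,6]$ are bounded by $C\ell$ and $C\ell^2$, respectively. For $x_1\ge0$,
\[
\partial_1\Phi_{t,c}=2(x_1-a)^+-2(c-x_1)^++2tb\chi'(x_1)\big(x_2-b+tb\chi(x_1)\big)^+ .
\]
The last two terms are nonpositive, and they vanish wherever the first one does not. Thus there is no cancellation and, by symmetry, $|\nabla\Phi_{t,c}|\ge2\sqrt{\Phi_{t,c}}$ on $\{\Phi_{t,c}\le1\}$. We stack three layers.
\smallskip

\textbf{Step 1.} Opening a crack. Lemma~\ref{lem:move}, with $G=\Phi_{t,0}-\lambda^t$ and $M=C\ell$, gives a layer from $Q^1$ to $A=\{\Phi_{1,0}<\lambda\}$.
\smallskip

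\textbf{Step 2.} Removing the neck. We build a layer of height zero from $A$ to $A'=\{\Phi_{1,4}<\lambda\}$. These sets coincide in $\{|x_1|\ge4\}$. For $|x_1|\le4$ we have $\Phi_{1,0}=Y$, where
\[
Y(x_2,\dots,x_N)=x_2^2+\sum_{i\ge3}\dist(x_i,I_i)^2 .
\]
On the neck $\{Y\le\lambda,\ |x_1|\le4-\sqrt{\lambda-Y}\}$ define
\[
z=\lambda^{-1/2}\Big(\zeta(x_1)\sqrt{\lambda-Y},\,-\tfrac12\nabla Y\Big),\qquad\zeta(x_1)=\max\{-1,\min\{1,x_1/3\}\},
\]
and put $z=\nu_A$ on the rest of $\partial A$. Since $|\nabla Y|^2=4Y$, we have $|z|\le1$, and $z=\nu_A$ where $Y=\lambda$. Where $|x_1|=4-\sqrt{\lambda-Y}$ we have $|\zeta|=1$, and so $z=\nu_{A'}$. Finally,
\[
-\lambda^{1/2}\diver z=\tfrac12\Delta Y-\zeta'\sqrt{\lambda-Y}\in\big[\tfrac23,N-1\big].
\]

\textbf{Step 3.} Widening the gap. Lemma~\ref{lem:move}, with $G=\Phi_{1,4+2t}-\lambda^{1+t}$ and $M=C\ell$, gives a layer from $A'$ to $\{\Phi_{1,6}<\lambda^2\}$. This set lies in $\{|x_1|>5\}$, where $\chi=0$, so it equals $Q_-^\lambda\cup Q_+^\lambda$.
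\end{proof}

\begin{proposition}\label{prop:dust}
For every $\Lambda\ge0$ there is a cap on $B_1$, of height $\tau\le\Lambda$, whose source satisfies
\[
F\le C(1+\Lambda),\qquad\int_{\{w=\tau\}}F\ge\frac{1+\Lambda}C .
\]
\end{proposition}

\begin{proof}
For bounded $\Lambda$, Lemma~\ref{lem:flat} suffices. It is therefore enough to find, for each $J\in\mathbb N$, a cap with height and source at most $C2^{J/2}$ and with $\int_{\{w=\tau\}}F\ge2^{J/2}/C$.

Let $\sigma=1/(2\sqrt N)$ and $Q_0=[-\sigma,\sigma]^N$. For $0\le n\le J$ set
\[
\rho_n=\varepsilon\,2^{-n/2}\,2^{-(J-n)/20},
\]
so that $\rho_{n+1}=\lambda\rho_n$. We fix $\varepsilon=\varepsilon(N)\le1/4$ so small that $12\sum_n2^{n/2}\rho_n\le\sigma$ for every $J$.

Apply Lemma~\ref{lem:move} to $G=\dist(x,tQ_0)-1+(1-\rho_0)t$. Here $|\nabla_xG|=1$ and $\frac14\le\partial_tG\le1$, and we may take $M=C/\rho_0=C2^{J/20}$. We obtain a layer from $B_1$ to $Q_0^{\rho_0}$ with height and source at most $C2^{J/2}$.

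Next, for $n=0,\dots,J-1$, we split each of the $2^n$ congruent boxes present at that stage by Lemma~\ref{lem:cut} with $\rho=\rho_n$. The roles of $x_1$ and $x_2$ are exchanged when $n$ is odd. Step $n$ turns a side of length $l$ into one of length $l/2-6\rho_n$, and that side has been cut at most $n/2$ times before. By the choice of $\varepsilon$, a side that has been cut $j$ times has length between $2^{-j}\sigma$ and $2^{1-j}\sigma$. So all the cuts are possible, and at step $n$ we may take $\ell=2^{-n/2}$, which gives $\ell/\rho_n=C2^{(J-n)/20}$. The $n$-th layer then has height at most $C2^{7(J-n)/20}$ and source at most
\[
C\,2^{9(J-n)/20}\cdot2^{n/2}\,2^{(J-n)/20}=C\,2^{J/2}.
\]
These heights add up to at most $C2^{J/2}$.

We end with $2^J$ disjoint sets $Q^{\rho_J}$, each of perimeter at least $2^{-J/2}/C$. We cover them with the caps of Lemma~\ref{lem:flat}, whose source is at most $C/\rho_J=C2^{J/2}$. They lie in $\{w=\tau\}$, and by \eqref{eq:flux} the integral of $F$ over their union is at least $2^{J/2}/C$.
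\end{proof}

\subsection{Corrugations}

By \eqref{eq:flux}, a cap of height $\tau$ on $A$ satisfies $\int_{\{w=\tau\}}F\le e^\tau P(A)$. We now show that this bound is almost attained.

\begin{lemma}\label{lem:corr}
For every $\theta\in(0,1)$ there is $\delta_0>0$ with the following property. If $A$ is a smooth bounded open set and $0<\delta\le\delta_0$, then there is a layer of height $\delta$ from $A$ to a smooth open set $A'$ with $P(A')\ge(1+\theta\delta)P(A)$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} The profile. There is a smooth periodic function $\varphi>0$ on $\R$ with
\begin{equation}\label{eq:prof}
-\varphi\varphi''\le1,\qquad\langle\varphi'^2\rangle>\theta,
\end{equation}
where $\langle\cdot\rangle$ is the mean over a period. To see this, solve $\varphi_0''=-1/\varphi_0$ with $\varphi_0(0)=1$ and $\varphi_0'(0)=0$. The solution is even and concave, and it reaches zero at finite points $\pm p_0$. Since $\varphi_0'^2=-2\log\varphi_0$, we have $\varphi_0\varphi_0'\to0$ there. Integrating by parts, the mean of $\varphi_0'^2$ over $[-p,p]$ is $1+\varphi_0(p)\varphi_0'(p)/p$, which exceeds $\theta$ for $p<p_0$ close to $p_0$. The periodic extension of $\varphi_0|_{[-p,p]}$ is positive and Lipschitz, and its corners are convex. So it satisfies $-\varphi''\le1/\varphi$ in distributions. Mollifying it and multiplying by a constant slightly less than one gives \eqref{eq:prof}.

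We choose $\delta_0$ so that
\begin{equation}\label{eq:gain}
\big\langle(1+2\delta\varphi'^2)^{1/2}\big\rangle>1+\theta\delta\quad\text{for }0<\delta\le\delta_0 .
\end{equation}

\textbf{Step 2.} The layer. Let $\Sigma=\partial A$ and $\nu=\nu_A$. Choose a unit vector $e$ such that $\{\nu=\pm e\}$ is $\mathcal H^{N-1}$-null; only countably many $e$ fail. Put $\xi(y)=y\cdot e$. Let $\chi\colon\Sigma\to[0,1]$ be smooth, zero near $\{\nu=\pm e\}$, and equal to one outside a set of small measure. Then $b=\chi/|\nabla_\Sigma\xi|$ is smooth. For small $\eta>0$ define
\[
\psi=\eta^2+\eta\,b\,\varphi(\xi/\eta)>0,\qquad W(a)=\frac{a^2}2+\sqrt\eta\,a,
\]
and let $a_\eta>0$ solve $W(a_\eta)=\delta$. Note that $a_\eta\to\sqrt{2\delta}$ as $\eta\to0$. The hypersurfaces
\[
\Sigma_a=\{y+a\psi(y)\nu(y):y\in\Sigma\},\qquad0\le a\le a_\eta,
\]
foliate the region between $\Sigma$ and the boundary $\Sigma_{a_\eta}$ of a smooth open set $A'\Subset A$. On $\Sigma_a$ we set $w=W(a)$ and let $z$ be the inner unit normal. Then $z\cdot\nabla w=|\nabla w|$. Differentiating along $\nu$ shows that $|\nabla w|\ge W'(a)/\psi$. Moreover, $-\diver z$ is the mean curvature $H_a$ of $\Sigma_a$.

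In the coordinates $x=y+s\nu(y)$, the hypersurface $\Sigma_a$ is the zero set of $\Theta=s-a\psi(y)$. On it $s=O(\eta)$, and therefore
\[
\nabla\Theta=\nu-ab\varphi'\,\nabla_\Sigma\xi+O(\eta),\qquad D^2\Theta=-\frac{ab\varphi''}\eta\,\nabla_\Sigma\xi\otimes\nabla_\Sigma\xi+O(1).
\]
Here $\varphi$ and its derivatives are evaluated at $\xi/\eta$, and the errors are uniform in $y$ and $a$. Inserting this into $H_a=-\diver(\nabla\Theta/|\nabla\Theta|)$ and using \eqref{eq:prof}, we get
\[
\psi H_a=\frac{a\chi^2\varphi\varphi''}{(1+a^2\chi^2\varphi'^2)^{3/2}}+O(\eta)\ge-a-O(\eta).
\]
Hence $\psi F\ge W'(a)+\psi H_a\ge\sqrt\eta-O(\eta)>0$ for small $\eta$, and $(w,z)$ is a layer of height $\delta$.
\smallskip

\textbf{Step 3.} The perimeter. By the area formula,
\[
P(A')=\int_\Sigma\big(1+2\delta\chi^2\varphi'(\xi/\eta)^2\big)^{1/2}\dd\mathcal H^{N-1}+o(1)\quad\text{as }\eta\to0 .
\]
On $\{\chi=1\}$ we have $\nabla_\Sigma\xi\ne0$, so the Riemann--Lebesgue lemma applies and gives
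\[
\liminf_{\eta\to0}P(A')\ge\big\langle(1+2\delta\varphi'^2)^{1/2}\big\rangle\,\mathcal H^{N-1}(\{\chi=1\}).
\]
By \eqref{eq:gain}, this exceeds $(1+\theta\delta)P(A)$ if $\{\chi<1\}$ was chosen small enough.
\end{proof}

\begin{proposition}\label{prop:dirac}
For all $\tau,\varepsilon>0$, every smooth bounded open set $A$ carries a cap of height $\tau$ with
\[
\int_{\{w<\tau\}}F\le\varepsilon\int_{\{w=\tau\}}F .
\]
\end{proposition}

\begin{proof}
After a dilation, $A\subset B_1$. Choose $\theta$ close to one, and then $n$ large, so that $\tau/n\le\delta_0$ and $(1+\varepsilon)(1+\theta\tau/n)^n\ge e^\tau$. Stack $n$ layers of height $\tau/n$ given by Lemma~\ref{lem:corr}, and finish with a cap from Lemma~\ref{lem:flat}. By \eqref{eq:flux},
\[
(1+\varepsilon)\int_{\{w=\tau\}}F\ge e^\tau P(A)=\int_Ae^{\tau-w}F\ge\int_AF.\qedhere
\]
\end{proof}

\section{Proof of the optimality theorems}\label{sec:nonexist}

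\subsection{Inserting caps into a solution}

To a cap on $B_1$ with height less than $L-\Gamma(1)$ and source $F$ we associate the functions
\[
U=\Gamma^{-1}(\Gamma(1)+w),\qquad\hat f=F/h(U).
\]
The next lemma places infinitely many caps inside one exact solution in $\Omega$, with a datum that is positive almost everywhere.

\begin{lemma}\label{lem:insert}
There are numbers $R_n>0$, $n\in\mathbb N$, with the following property. Let $(U_n,\hat f_n)$ be associated with a sequence of such caps, and let $0<r_n\le R_n$ satisfy
\[
\sum_nr_n^{N/m-1}\|\hat f_n\|_{L^m(B_1)}<\infty .
\]
Then there are $0<f\in L^m(\Omega)$ and a weak solution $u$ of \eqref{eq:P} such that
\[
\int_{\{u>1\}}K(u)f\ge\sum_nr_n^{N-1}\int_{\{U_n>1\}}K(U_n)\hat f_n .
\]
\end{lemma}

\begin{proof}
Put $t_1=\Gamma(1)$ and $\kappa=h\circ\Gamma^{-1}$. Let $\varepsilon=\varepsilon(N)\in(0,1)$ be fixed in Step 2, and set $S=t_1-\log\varepsilon$.
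\smallskip

\textbf{Step 1.} A solution with a plateau on which the field is small. We may assume that $B_{2R}\Subset\Omega$. The functions
\[
v_1=S\min\{1,(2-|x|/R)^+\},\qquad z_1=-\frac x{\max\{R,|x|\}},\qquad F_1=|\nabla v_1|-\diver z_1
\]
form an admissible triple, and $F_1$ is positive and bounded. Let $\kappa_0=(\kappa\circ T_{t_1})/\min_{[0,t_1]}\kappa\ge1$. By Theorem~\ref{th:known}(i), there is an admissible triple $(v_0,z_0,F_0)$ with $F_0=\kappa_0(v_0)F_1\ge F_1$. Theorem~\ref{th:known}(ii), with constant nonlinearity, gives $v_0\ge v_1=S$ in $B_R$.

Let $(v',z',F')$ be the truncation of $(v_0,z_0,F_0)$ at level $t_1$ given by Lemma~\ref{lem:id}(iii). Then $v'\le t_1$, and
\[
\frac{F'}{\kappa(v')}=\frac{e^{-(v_0-t_1)^+}F_1}{\min_{[0,t_1]}\kappa}
\]
is positive and bounded in $\Omega$. In $B_R$ we have $v'=t_1$, $|z'|\le\varepsilon$ and $-\diver z'=F'\in L^\infty(B_R)$.
\smallskip

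\textbf{Step 2.} Making the field radial near a sequence of points. Choose disjoint balls $B_{d_n}(y_n)\subset B_{R/2}$ with $d_n\|F'\|_{L^\infty(B_R)}\le\varepsilon$. We work in one of them, drop the index $n$, and move its centre to the origin. Let $\mu>0$ be the mean of $F'$ over $B_d$, so that $\mu d\le\varepsilon$. Take $\chi\in C_c^\infty(B_d)$ with $0\le\chi\le1$, $\chi=1$ on $B_{d/2}$ and $|\nabla\chi|\le3/d$, and set
\[
\tilde z=(1-\chi)z'-\chi\frac{\mu x}N,\qquad\xi=-\mu-\diver\tilde z .
\]
Then $|\tilde z|\le\varepsilon$ and $|\xi|\le C\varepsilon/d$. The function $\xi$ vanishes in $B_{d/2}$, and it has zero integral over $B_d$ because $\tilde z-z'$ has compact support.

Bogovski\u{\i}'s theorem \cite[Theorem III.3.1]{Gal} on the annulus $D=B_d\setminus\overline{B_{d/2}}$ gives $\zeta\in W_0^{1,2N}(D)^N$ with $\diver\zeta=\xi$ and $\|\nabla\zeta\|_{L^{2N}}\le C\|\xi\|_{L^{2N}}$. By Morrey's inequality, $|\zeta|\le C\varepsilon$. We fix $\varepsilon$ so that $z''=\tilde z+\zeta$ satisfies $|z''|\le1$. Now $-\diver z''=\mu$ in $B_d$ and $z''=-\mu x/N$ in $B_{d/2}$. Replacing $z'$ by $z''$ creates no divergence on $\partial B_d$.
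\smallskip

\textbf{Step 3.} Inserting the caps. For $r<|x|<d/2$ we replace $z''$ by $-\omega(|x|)x/|x|$, where
\[
\varrho^{N-1}\omega(\varrho)=r^{N-1}+\frac{\mu'}N(\varrho^N-r^N),\qquad\mu'=\frac{\mu(d/2)^N-Nr^{N-1}}{(d/2)^N-r^N}.
\]
We choose $R_n<d/2$ so that $0<\mu'\le\mu$ for all $r\le R_n$. The new field has divergence $-\mu'$, it agrees with $z''$ on $\partial B_{d/2}$, and it is the inner unit normal on $\partial B_r$. Moreover, $0<\omega\le1$, because $(\varrho^{N-1}\omega)'=\mu'\varrho^{N-1}\le(\varrho^{N-1})'$ by $\mu d\le1$. Inside $B_r$, with $r=r_n$, we use the field of the $n$-th cap dilated by $r_n$, and we add the dilated function of that cap to $v'$.

We do this for all $n$. Let $v$ and $z$ be the resulting function and field, and let $F=|Dv|-\diver z$. The sources of the dilated caps have summable $L^1$ norms, by our hypothesis and because $h(U_n)\le\bar h(1)$. By \eqref{eq:flux}, so do their gradients. Hence $v-v'\in W^{1,1}_0(\Omega)$, $\diver(z-z')\in L^1(\Omega)$ and $F\in L^1(\Omega)$. In $B_R$ we have $v\in W^{1,1}$ and $z\cdot\nabla v=|\nabla v|$, while nothing has changed outside $B_{R/2}$. So $(v,z,F)$ is admissible, and $u=\Gamma^{-1}(v)$ is a weak solution with datum $f=F/h(u)>0$. This datum is bounded outside the balls $B_{r_n}(y_n)$. In $B_{r_n}(y_n)$,
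\[
u(x)=U_n\Big(\frac{x-y_n}{r_n}\Big),\qquad f(x)=\frac1{r_n}\hat f_n\Big(\frac{x-y_n}{r_n}\Big),
\]
and both conclusions follow by a change of variables.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{th:non}]
We claim that for every $s>1$ there is a cap on $B_1$, of height $\Gamma(s)-\Gamma(1)$, such that
\begin{equation}\label{eq:claim}
\hat f\le C\Psi(s),\qquad\int_{\{U=s\}}\hat f\ge\frac{\Psi(s)}C .
\end{equation}
Let $\Lambda=h(s)\int_1^sg/h$. Since $h$ is nonincreasing, $1+\Lambda=h(s)\Psi(s)$ and $\Lambda\le\Gamma(s)-\Gamma(1)$. Take the cap of Proposition~\ref{prop:dust}, dilated to $B_{1/2}$. Its height $\tau$ is at most $\Lambda$, so there is $s'\in[1,s]$ with $\Gamma(s')=\Gamma(s)-\tau$. Stack this cap on the layer from $B_1$ to $B_{1/2}$ given by $z=-x/|x|$ and $w=\Gamma(U)-\Gamma(1)$, where
\[
\int_1^{U(x)}\frac gh=2(1-|x|)\int_1^{s'}\frac gh .
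\]
In this layer,
\[
\hat f=2\int_1^{s'}\frac gh+\frac{N-1}{|x|\,h(U)}\le C\Psi(s).
\]
In $B_{1/2}$ we have $\hat f\le C(1+\Lambda)/h(s)=C\Psi(s)$, and the integral of $\hat f$ over $\{U=s\}$ is at least $(1+\Lambda)/(Ch(s))$. This proves \eqref{eq:claim}.

Choose $0<\delta_n\le R_n\Psi(1)^{m/(N-m)}$ with $\sum_n\delta_n^{N/m-1}<\infty$. Since \eqref{eq:C} fails, there are $s_n>1$ with $\delta_n^{N-1}K(s_n)\Psi(s_n)^{-\alpha}\ge1$. Put $r_n=\delta_n\Psi(s_n)^{-m/(N-m)}\le R_n$. For the caps \eqref{eq:claim} with $s=s_n$,
\[
r_n^{N/m-1}\|\hat f_n\|_{L^m(B_1)}\le C\delta_n^{N/m-1},\qquad r_n^{N-1}\int_{\{U_n=s_n\}}K(U_n)\hat f_n\ge\frac{\delta_n^{N-1}K(s_n)}{C\Psi(s_n)^\alpha}\ge\frac1C .
\]
By Lemmas~\ref{lem:insert} and~\ref{lem:energy}, there is $0<f\in L^m(\Omega)$ with a weak solution $u\notin BV(\Omega)$.

Suppose that $\tilde u$ is a solution with the same datum. Apply Theorem~\ref{th:known}(ii) to $\kappa=h\circ\Gamma^{-1}$, extended continuously by a constant if $L<\infty$. It gives $\Gamma(\tilde u)=\Gamma(u)$. Hence $u=\tilde u\in BV(\Omega)$, a contradiction.
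\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
For $s>1$, apply Proposition~\ref{prop:dirac} on $B_1$ with $\tau=\Gamma(s)-\Gamma(1)$ and $\varepsilon=\min_{[1,s]}h/h(s)$. The resulting cap satisfies $\int_{\{U<s\}}\hat f\le\int_{\{U=s\}}\hat f$. Using also \eqref{eq:flux}, we obtain
\[
\int_{\{U=s\}}K(U)\hat f\ge\frac{K(s)}2\|\hat f\|_{L^1(B_1)},\qquad\|\hat f\|_{L^1(B_1)}\ge\frac{P(B_1)}{\bar h(1)} .
\]
Choose a summable sequence $0<\delta_n\le R_n^{N-1}P(B_1)/\bar h(1)$, and then $s_n>1$ with $\delta_nK(s_n)\ge1$. Take the caps with $s=s_n$, and define $r_n$ by $r_n^{N-1}\|\hat f_n\|_{L^1(B_1)}=\delta_n$. Then $r_n\le R_n$. Lemma~\ref{lem:insert} with $m=1$ gives a weak solution with $\int_{\{u>1\}}K(u)f=\infty$. By Lemma~\ref{lem:energy}, $u\notin BV(\Omega)$.
\end{proof}

\section{Additional comments}\label{sec:comments}

\subsection{The best constant}
By \eqref{eq:energy}, every solution satisfies
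\[
\into|Du|\le\Big(\sup_{s>0}K(s)\Big)\|f\|_{L^1(\Omega)} .
\]
If $\Omega$ is smooth, this constant cannot be lowered. Indeed, take the cap of Proposition~\ref{prop:dirac} on $\Omega$ with $\tau=\Gamma(s)$; its function $w$ is positive in $\Omega$ by construction. Then $u=\Gamma^{-1}(w)$ solves \eqref{eq:P} with $f=F/h(u)$. As $\varepsilon\to0$, the proportion of the mass of $f$ carried by $\{u=s\}$ tends to one, so $\into|Du|/\|f\|_{L^1(\Omega)}\to K(s)$.

\subsection{Nonmonotone nonlinearities}
If $h$ is not monotone, Theorem~\ref{th:known}(ii) is not available, and a weak solution of infinite energy might coexist with one of finite energy. So Theorem~\ref{th:weak} does not by itself give nonexistence. If $h$ is allowed to vanish at one point, a bounded solution always exists, whatever the behaviour of $K$ at infinity. This suggests that, for oscillating $h$, deep local minima of $h$ must enter any existence criterion, as they do in Theorem~\ref{th:N}. We do not know such a criterion for $m<N$.

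\end{document}
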